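\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title[Normalized Born--Infeld solutions]{Uniqueness, multiplicity and sharp mass thresholds for the normalized Born--Infeld problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem
\[
-{\rm div}\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)+\mu u=f(u)\ \text{ in }\RN,\qquad \irn u^2\,dx=2m^2,
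\]
with $N\ge3$ and unknown $\mu>0$. For $L^2$-supercritical $f$, Mederski and Zeng found a threshold $c_*$ for the existence of normalized action ground states. They asked whether there is a second solution above it and whether there are solutions below it. We obtain a second solution for every $m^2>c_*$ if $N\le4$ or $f(s)s\le2^*F(s)$. For a class of nonlinearities containing all powers we prove that the positive solution at each frequency is unique and nondegenerate, so that no solution of constant sign exists below $c_*$. For $L^2$-subcritical and $L^2$-critical powers the mass is strictly increasing in the frequency. In an explicit range of supercritical powers, which includes the cubic one in $\R^3$, the problem is solvable if and only if $m^2\ge c_*$. Two examples show that for general $f$ there may be positive solutions below $c_*$ and, if $N\ge5$, only one positive solution above it.
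\end{abstract}
\maketitle

\section{Introduction}

The operator
\[
\cQ u:={\rm div}\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)
\]
governs the electrostatic potential in the theory of Born and Infeld \cite{BI}. Up to a constant factor, it is also the mean curvature of a spacelike graph in the Lorentz--Minkowski space \cite{BaS}. This paper concerns the problem
\begin{equation}\label{eq}
-\cQ u+\mu u=f(u)\ \text{ in }\RN,\qquad \irn u^2\,dx=2m^2,
\end{equation}
where $N\ge3$, the number $m>0$ is given, and the frequency $\mu>0$ is part of the unknown. We ask for which masses \eqref{eq} is solvable and how many solutions it has.

At a prescribed frequency, regularity and the existence of least action solutions were established in \cite{BIMM,BIM}. Problem \eqref{eq} was solved for $L^2$-subcritical powers by Baldelli, Mederski and Pomponio \cite{BMP}. The closest work is that of Mederski and Zeng \cite{MZ}, who adapted the Lagrangian approach of \cite{DST,CGT}. For nonlinearities of order $p\in[2+\frac4N,2^*)$ at zero, where $2^*=\frac{2N}{N-2}$, they found $c_*>0$ such that \eqref{eq} has a solution of least action if $m^2>c_*$, and has none if $m^2<c_*$. They left three questions open:
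\begin{itemize}
\item Is there a second solution for $m^2>c_*$?
\item Is there any solution for $m^2<c_*$?
\item In the $L^2$-critical case, is $c_*$ attained, and does it differ from the threshold for energy minimizers?
\end{itemize}
Their sequel \cite{MZ2} treats $p\ge2^*$, excludes all solutions below a smaller threshold, and raises the first two questions again. For $\mu=0$ and $f(s)=|s|^{p-2}s$ with $p>2^*$, Luo \cite{L1} proved that the least energy solution is unique and nondegenerate.

We write $F(s)=\int_0^sf$ and use the following hypotheses.
\begin{enumerate}[label=(F\arabic*)]
\item $f\in\cC^1(\R)$ and $f(0)=f'(0)=0$.
\item $f(s)/|s|$ is strictly increasing on $\R\setminus\{0\}$.
\item $f(s)/s\to+\infty$ as $|s|\to\infty$.
\item For some $p>2$, the quotient $f(s)/(|s|^{p-2}s)$ lies between two positive constants for small $s\ne0$.
\item $sf'(s)/f(s)$ is nonincreasing on $(0,\infty)$.
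\end{enumerate}
The first four are those of \cite{MZ,MZ2}. All five hold for $|s|^{p-2}s$, for $s\log(1+|s|^{p-2})$, and for $|s|^{p-2}s/(1+|s|^\theta)$ with $0<\theta<p-2$.

\subsection{Variational framework}
By a \emph{solution} of $-\cQ u+\mu u=f(u)$ we mean a classical solution $u\in H^1(\RN)\setminus\{0\}$ with $\|\nabla u\|_\infty<1$. By \cite{BIMM,BIM} and the convexity of the functional $\Psi$ below, this agrees with the notion used in \cite{MZ}. Let
\[
\cD=\{u\in H^1(\RN):\|\nabla u\|_\infty\le1\},\qquad \cS_m=\{u\in\cD:\|u\|_2^2=2m^2\},
\]
let $\psi(t)=1-\sqrt{1-t^2}$, and put
\[
\Psi(u)=\irn\psi(|\nabla u|),\qquad \cE(u)=\Psi(u)-\irn F(u),\qquad I_\mu(u)=\cE(u)+\frac\mu2\|u\|_2^2 .
\]
We also set
\[
D(u)=\irn\frac{|\nabla u|^2}{\sqrt{1-|\nabla u|^2}}\ \ge\ 2\Psi(u)+\frac14\|\nabla u\|_4^4 .
\]
A solution with $\mu\ge0$ satisfies the Nehari and Poho\v zaev identities
\begin{equation}\label{NP}
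D(u)+\mu\|u\|_2^2=\irn f(u)u,\qquad NI_\mu(u)=D(u),
\end{equation}
and therefore
\begin{equation}\label{poh}
\mu\|u\|_2^2=\irn\Big(NF(u)-\frac{N-2}2f(u)u\Big)+\frac N2\big(D(u)-2\Psi(u)\big).
\end{equation}
Let $a(\mu)$ be the least value of $I_\mu$ on the solutions at frequency $\mu>0$. The solutions attaining it are the \emph{action ground states}, and they form the set $\cC(\mu)$. Put
\begin{gather*}
c_-(\mu)=\inf_{\cC(\mu)}\tfrac12\|u\|_2^2,\qquad c_*=\inf_{\mu>0}c_-(\mu),\qquad r_e=\inf_{\mu>0}\frac{a(\mu)}\mu,\\
b_m(\mu)=a(\mu)-\mu m^2,\qquad G(s)=F(s)+\tfrac1Nf(s)s,\qquad K(s)=\tfrac12f(s)s-F(s).
\end{gather*}
We need the following facts. The first four hold under (F1)--(F3), and the last one under (F1)--(F4).
\begin{enumerate}[label=(P\arabic*)]
\item If $u\in\cD$ and $\|u\|_2^2\le2m^2$, then $\|u\|_\infty\le S(m):=2(2m^2/|B_1|)^{1/(N+2)}$ \cite[Lemma A.1]{MZ}.
\item $\cC(\mu)\neq\emptyset$, and its elements have constant sign and are radial about a point \cite[Theorem B.5]{MZ}.
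\item The function $a$ is continuous, its right derivative is $c_-$, and $a(\mu)/\mu$ and $c_-(\mu)$ tend to $\infty$ as $\mu\to\infty$. If $\mu$ is a local minimum point of $b_m$, then $\cC(\mu)\subset\cS_m$ \cite[Theorem 2.1, Lemmas 3.1 and 3.3]{MZ}.
\item If $u\in\cD\setminus\{0\}$ and $\Psi(u)+\frac{N+2}{2N}\mu\|u\|_2^2\le\irn G(u)$, then $a(\mu)\le\frac2{N+2}\big(\Psi(u)+\irn K(u)\big)$ \cite[proof of Lemma 2.4]{MZ}.
\item If $p>2+\frac4N$, then $a(\mu)/\mu\to\infty$ as $\mu\to0^+$. If $2+\frac4N\le p<2^*$, then $c_*\le r_e$, and every $u\in\cD\setminus\{0\}$ with $\cE(u)\le0$ has $\frac12\|u\|_2^2\ge r_e$. If $2+\frac4N<p<2^*$, then some action ground state has mass $2c_*$. See \cite[Theorems 1.1 and 1.3, Lemma 3.2]{MZ} and \cite[Theorem 1.1]{MZ2}.
\end{enumerate}

\subsection{Main results}
Solutions are counted up to translations. We begin with the second solution.

\begin{theorem}\label{thm two}
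Assume {\rm(F1)--(F4)} with $p>2+\frac4N$, and suppose that
\begin{equation}\label{extra}
N\in\{3,4\}\qquad\text{or}\qquad f(s)s\le2^*F(s)\ \text{ for all }s\in\R .
\end{equation}
Then for every $m^2>c_*$ problem \eqref{eq} has two radial solutions $(\mu_1,u_1)$ and $(\mu_2,u_2)$, both positive or both negative, with $\cE(u_2)>\max\{0,\cE(u_1)\}$.
\end{theorem}

Under (F5), the nonexistence statement of \cite[Theorem 1.1]{MZ} extends from action ground states to all solutions of constant sign.

\begin{theorem}\label{thm unique}
Assume {\rm(F1)--(F3)} and {\rm(F5)}. For every $\mu>0$ the equation $-\cQ u+\mu u=f(u)$ has exactly one positive solution $u_\mu$. The kernel in $H^1(\RN)$ of the linearization at $u_\mu$ is spanned by $\partial_1u_\mu,\dots,\partial_Nu_\mu$. If $f$ is odd, then every solution of constant sign is an action ground state, and \eqref{eq} has no solution of constant sign for $m^2<c_*$.
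\end{theorem}

For pure powers we can say more. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{p-1}$.

\begin{theorem}\label{thm power}
Let $f(s)=|s|^{p-2}s$ with $2<p<2^*$, and let $\#(m)$ be the number of positive solutions of \eqref{eq}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p<2+\frac4N$, then $\#(m)=1$ for every $m>0$.
\item If $p=2+\frac4N$, then $c_*=r_e=\frac12\|Q\|_2^2$. For $m^2>c_*$ we have $\#(m)=1$, and for $m^2\le c_*$ problem \eqref{eq} has no solution at all.
\item If $p>2+\frac4N$, then
\[
\#(m)=0\ \text{ for }m^2<c_*,\qquad \#(m)\ge1\ \text{ for }m^2=c_*,\qquad \#(m)\ge2\ \text{ for }m^2>c_*,
\]
and $\#(m)=2$ for all large $m$. There is $\delta_N>0$ such that for $p<2+\frac4N+\delta_N$ the three numbers are exactly $0$, $1$ and $2$.
\item If $p>2+\frac4N$ and
\begin{equation}\label{range}
\big(N(p-2)/4\big)^{N+2}\le2^p,
\end{equation}
then \eqref{eq} has a solution, of whatever sign or symmetry, if and only if $m^2\ge c_*$.
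\end{enumerate}
\end{theorem}

For $N=3$, condition \eqref{range} holds when $\frac{10}3<p\le4.4$. One might hope that (F1)--(F4) alone exclude solutions below $c_*$ and yield two solutions of one sign above it. Both statements are false.

\begin{theorem}\label{thm examples}
Let $2+\frac4N<p<2^*$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $N\ge3$ there are $f$ satisfying {\rm(F1)--(F4)} and $c_0<c_*$ such that \eqref{eq} has at least two positive solutions whenever $c_0<m^2<c_*$. This $f$ equals $|s|^{p-2}s$ outside a compact subset of $(-\infty,0)$.
\item Let $N\ge5$ and $q>2^*$. There are $\delta>0$ and $m>0$ such that, for $f(s)=\delta|s|^{p-2}s+|s|^{q-2}s$, we have $m^2>c_*$ and \eqref{eq} has exactly one positive solution.
\end{enumerate}
\end{theorem}

Thus \eqref{extra} cannot be dropped from Theorem \ref{thm two}, and $c_*$ is the true threshold for some nonlinearities but not for others.

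The picture for pure powers is not complete. We expect the numbers $0,1,2$ in Theorem \ref{thm power}(iii) to be exact for all $2+\frac4N<p<2^*$, and \eqref{range} to be unnecessary, but we prove neither. The first statement is the analogue of a conjecture of Lewin and Rota Nodari \cite{LRN} on the double-power Schr\"odinger equation. For that equation in $\R^3$, Luo \cite{L2} recently settled the subcritical, critical and slightly supercritical cases. See \cite{LZ} for the Yukawa--Hartree equation. We also do not know whether $f$ can be taken odd in Theorem \ref{thm examples}(i).

The proof of uniqueness uses the shooting method of Kwong and McLeod \cite{K,McL} and a continuation argument. Continuation was used for uniqueness in \cite{FLS,L1}; here the parameter is the dimension. The variation $u-x\cdot\nabla u$ also appears in \cite{L1}. The main new point is identity \eqref{key}. It makes up for the lack of homogeneity of $\cQ$, and its inhomogeneous version controls the derivative of the mass. The criterion of Pucci and Serrin \cite{PS} for quasilinear operators may give the uniqueness assertion for some powers in low dimensions. It asks for a lower bound on $(P/g)'$, where $g=P'=f-\mu s$. For the Laplacian this bound is $\frac{N-2}{2N}$, and powers violate it when $p>2^*$ or $N$ is large.

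For Theorem \ref{thm two} we truncate the operator, as in \cite{BMP}, and use the augmented functional of Jeanjean \cite{J}. The mountain pass geometry comes from a hump of $b_m$. Semilinear results of this kind are in \cite{JL} and \cite[Theorem 1.6]{CGT}.

Section \ref{sec ode} deals with uniqueness for the radial equation and Section \ref{sec mass} with the mass. The main results are proved in Section \ref{sec proofs}. Appendix \ref{app} records the smooth dependence of solutions on parameters.

\smallskip
\noindent\textbf{Notation.} A radial function is identified with its profile, a function of $r=|x|$. The letter $C$ stands for positive constants whose value may vary.

\section{Uniqueness at a prescribed frequency}\label{sec ode}

In this section we assume (F1)--(F3) and fix $\mu>0$. Let $g(s)=f(s)-\mu s$ for $s\ge0$, extended oddly, and let $P(s)=\int_0^sg$. The function $g$ has one positive zero $\ell$. It is negative on $(0,\ell)$ and strictly increasing on $[\ell,\infty)$. For real $n\in[0,N-1]$ and $\alpha>0$, let $u=u(\cdot;\alpha)$ solve
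\begin{equation}\label{ivp}
u(0)=\alpha,\qquad u'=-\frac z{\sqrt{1+z^2}},\qquad z(r)=r\int_0^1t^ng(u(rt))\,dt .
\end{equation}
Then $(r^nz)'=r^ng(u)$, which for $n=N-1$ is the radial form of our equation. The solution is global. It and $\phi:=\partial_\alpha u$ depend continuously, in $\cC^1_{\rm loc}$, on $\alpha$, $n$ and $g\in\cC^1_{\rm loc}$. We write
\[
\rho=-u',\qquad \gamma=\sqrt{1+z^2}=(1-\rho^2)^{-1/2},\qquad E=\gamma-1+P(u).
\]
Thus $z=\gamma\rho$, $z'=\gamma^3\rho'$ and $E'=-nz\rho/r\le0$. The function $\phi$ solves $L\phi=0$ with $\phi(0)=1$ and $\phi'(0)=0$, where
\[
Lv:=-r^{-n}(r^n\gamma^3v')'-g'(u)v .
\]
Let $\cN$ be the set of $\alpha$ for which $u$ has a zero. Let $\cU$ be the set of $\alpha$ for which $E$ takes a negative value before any zero of $u$. Put $\cG=(0,\infty)\setminus(\cU\cup\cN)$.

\begin{theorem}\label{thm ode}
If {\rm(F5)} holds, then $\cG$ is a single point for every $n\in[0,N-1]$.
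\end{theorem}

We first describe the three sets.

\begin{lemma}\label{lem shoot}
\begin{enumerate}[label={\rm(\roman*)}]
\item The sets $\cU$ and $\cN$ are disjoint, and membership in each is an open condition on $(\alpha,n)$. If $\alpha\in\cU$, then $\inf u>0$, locally uniformly in $\alpha$. If $\alpha\notin\cU$, then $u'<0$ as long as $u>0$. If $\alpha\in\cG$, then $E\ge0$ and $u(\infty)=0$.
\item $(0,\ell]\subset\cU$, and all large $\alpha$ belong to $\cN$, uniformly in $n$. Hence $\cG$ is compact and nonempty.
\item If $\alpha=\min\cG$ or $\alpha=\max\cG$, then $\phi$ has at most one zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $E(r_0)<0$, then $P(u)\le E(r_0)$ on $[r_0,\infty)$, which keeps $u$ away from zero. Zeros of $u$ are simple by uniqueness. This proves the first two assertions.

Let $\alpha\notin\cU$, so that $\alpha>\ell$ and $z>0$ for small $r$. At a first zero of $z$ with $u>0$ we would have $g(u)\le0$, hence $E<0$. So $u$ decreases while it is positive. If $\alpha\in\cG$, then $z$ and $z'$ are bounded and $\rho$ is integrable. Hence $z\to0$ and $g(u(\infty))=0$. Since $E\ge0>P(\ell)$, we get $u(\infty)=0$.

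(ii) The first inclusion holds because $E(0)=P(\alpha)$. Let $k(\alpha)=\inf_{s\ge\alpha/2}g(s)$, which tends to $\infty$ with $\alpha$. If $r\le2\alpha$, then $u\ge\alpha/2$ on $[0,r/4]$. Hence, as long as $u>0$,
\begin{equation}\label{large}
z(r)\ge\frac r{n+1}\Big(4^{-n-1}k(\alpha)+\min_{[0,\infty)}g\Big).
\end{equation}
For large $\alpha$ the slope $\rho$ is therefore as close to $1$ as we wish for $r\ge1$, and $u$ has a first zero $R(\alpha)<2\alpha$.

(iii) Let $u_0=u(\cdot;\alpha_0)$ with $\alpha_0\in\cG$. For $\alpha\ne\alpha_0$ the zeros of $u(\cdot;\alpha)-u_0$ are simple. If $\alpha_0=\min\cG$, then $[\ell,\alpha_0)\subset\cU$, and by (i) the number of these zeros is constant for $\alpha$ in this interval. It equals one for $\alpha=\ell$.

If $\alpha_0=\max\cG$, then $(\alpha_0,\infty)\subset\cN$, and the number of zeros in $(0,R(\alpha))$ is constant. It equals one for large $\alpha$, because then $u>u_0$ on $[0,1]$ and $\rho>\|u_0'\|_\infty$ on $[1,R(\alpha)]$. Also $R(\alpha)\to\infty$ as $\alpha\to\alpha_0^+$.

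In both cases, two zeros of $\phi$ would give two such zeros for $\alpha$ near $\alpha_0$.
\end{proof}

Let $\alpha\in\cG$. Since $g'(0)=-\mu$, standard ODE asymptotics give $\rho/u\to\sqrt\mu$. So $u$, $\rho$ and $\rho'$ decay exponentially, and $-C\rho\le\rho'<0$ for large $r$. A solution of $Lv=0$ which is bounded at infinity decays exponentially together with $v'$. Differentiating $z'+nz/r=g(u)$ gives
\begin{equation}\label{Lid}
L\rho=-\frac{nz}{r^2},\qquad L(u+r\rho)=-g-ug',\qquad L(r\rho)=-(2+3z^2)g+\frac{2nz^3}r ,
\end{equation}
where $g$ and $g'$ are evaluated at $u$. The Wronskian $W[v]:=r^n\gamma^3(v\rho'-v'\rho)$ therefore satisfies
\begin{equation}\label{W}
\Big(\frac v\rho\Big)'=-\frac{W[v]}{r^n\gamma z^2},\qquad W[v]'=nr^{n-2}zv+r^n\rho\,Lv .
\end{equation}
Finally, put
\[
\omega=\frac r{\gamma+1},\qquad \Theta=\omega'-\frac1{\gamma(\gamma+1)} .
\]

\begin{lemma}\label{lem theta}
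Let $\alpha\in\cG$. Then $z/r$ is strictly decreasing, $\Theta>0$, and
\begin{gather}
\big(r^n(\gamma-1)\big)'=r^n\rho g-nr^{n-2}z\rho\,\omega,\label{H}\\
\Big(r^n(\gamma-1)\frac\phi\rho+\omega W[\phi]\Big)'=r^ng\,\phi+\Theta\,W[\phi].\label{key}
\end{gather}
\end{lemma}

\begin{proof}
We have $z-rz'=(n+1)z-rg(u)$. This is positive where $g(u)\le0$. Where $g(u)>0$ it is positive by \eqref{ivp}, because $g(u(rt))>g(u(r))$ for $t<1$. From $\gamma\gamma'=zz'$ and $z^2=\gamma^2-1$ we get
\[
\Theta=\frac{\gamma-1}{\gamma(\gamma+1)}\Big(1-\frac{rz'}z\Big)>0 .
\]
Identity \eqref{H} follows from $\gamma'=\rho(g-nz/r)$ and $z\rho-(\gamma-1)=z\rho/(\gamma+1)$. Together with \eqref{W} it gives \eqref{key}.
\end{proof}

\begin{lemma}\label{lem nondeg}
Assume {\rm(F5)}. Let $\alpha\in\cG$ and suppose that $\phi$ has at most one zero. Then $\phi<0$ and $\phi'<0$ for all large $r$, and $W[\phi]>0$ on $(0,\infty)$.
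\end{lemma}

\begin{proof}
Write $W=W[\phi]$. If $n=0$, then $W\equiv g(\alpha)>0$. If $n>0$, then $W(0)=0$ and $W'$ has the sign of $\phi$. Since $r^n\gamma z^2\to0$ at infinity, \eqref{W} shows that $\phi$ cannot remain positive. Let $r_0$ be its zero.

For large $r$ we have $(r^n\gamma^3\phi')'=-r^ng'\phi<0$. So $\phi'$ is eventually negative or eventually positive. In the first case $W>0$ for large $r$, because $\rho'<0$ there. Then $W>0$ everywhere, since $W$ is nonincreasing on $(r_0,\infty)$, and we are done.

Suppose that the second case occurs. Then $\phi$ is bounded, so $\phi$ and $\phi'$ decay exponentially and $W(\infty)=0$. Hence $n>0$ and again $W>0$ on $(0,\infty)$. Integrating \eqref{key} and testing the second identity in \eqref{Lid} with $\phi$, we get
\begin{equation}\label{moments}
\int_0^\infty g\phi\,r^ndr<0,\qquad \int_0^\infty(g+ug')\phi\,r^ndr=0 .
\end{equation}
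We claim that $s_0:=u(r_0)>\ell$. Otherwise $L(r\rho)>0$ on $(r_0,\infty)$ by \eqref{Lid}, and Green's formula gives the contradiction
\[
0>\int_{r_0}^\infty\phi\,L(r\rho)\,r^ndr=-\big(r^{n+1}\gamma^3\rho\,\phi'\big)(r_0)>0 .
\]
By (F2) and (F5), the function
\[
\frac{sg'(s)}{g(s)}=1+\frac{sf'(s)/f(s)-1}{1-\mu s/f(s)}
\]
is nonincreasing and at least $1$ on $(\ell,\infty)$. Let $\kappa$ be its value at $s_0$. Then $\kappa g(s)-sg'(s)$ is nonnegative for $s>s_0$ and nonpositive on $(\ell,s_0)$. It is also nonpositive on $(0,\ell]$, since it equals $(\kappa-1)g(s)-(sf'(s)-f(s))$. Thus $(\kappa g-ug')\phi\ge0$. But by \eqref{moments} the integral of this function is $(\kappa+1)\int g\phi\,r^ndr<0$.
\end{proof}

\begin{lemma}\label{lem local}
Let $\alpha_0\in\cG$ and suppose that $\phi<0$ and $\phi'<0$ for all large $r$. There is an interval $J$ centred at $\alpha_0$ with the following property, which persists under small changes of $n$ and $\mu$, and under $\cC^1_{\rm loc}$-small changes of $f$ preserving {\rm(F1)--(F3)}. If $\alpha_1<\alpha_2$ lie in $J$, then
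\[
\alpha_1\in\cG\ \Longrightarrow\ \alpha_2\in\cN,\qquad \alpha_2\in\cG\ \Longrightarrow\ \alpha_1\in\cU .
\]
In particular, $J$ contains at most one point of $\cG$.
\end{lemma}

\begin{proof}
Choose $\delta$ with $g'<0$ on $[0,\delta]$, and choose $R$ with $u(R)<\delta$, $\phi(R)<0$ and $\phi'(R)<0$. For nearby data these inequalities persist. Hence the solutions $u_i=u(\cdot;\alpha_i)$ satisfy $0<u_2(R)<u_1(R)<\delta$ and $z_2(R)>z_1(R)$. As long as $0<u_2<u_1<\delta$,
\[
\big(r^n(z_2-z_1)\big)'=r^n\big(g(u_2)-g(u_1)\big)>0,
\]
so the positive difference $u_1-u_2$ increases. If $u_1$ decreases to $0$ at infinity, then $u_2$ must therefore reach zero. If $u_2$ stays positive, then $u_1$ cannot decrease to zero, and $\alpha_1\in\cU$ by Lemma \ref{lem shoot}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ode}]
Let $A$ be the set of $n\in[0,N-1]$ for which $\cG$ is a single point. For $n=0$ the energy $E$ is constant, so $\alpha\in\cG$ forces $P(\alpha)=0$. Hence $0\in A$. By Lemmas \ref{lem shoot}(iii) and \ref{lem nondeg}, Lemma \ref{lem local} applies at $\min\cG$ and at $\max\cG$.

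Let $n_0\in A$. For $n$ near $n_0$, Lemma \ref{lem shoot} shows that $\cG$ is nonempty and contained in $J$. So $A$ is open.

Let $n_0\notin A$. Points slightly above $\min\cG$ are in $\cN$, and points slightly below $\max\cG$ are in $\cU$. Thus there are $\alpha_1<\alpha_2$ with $\alpha_1\in\cN$ and $\alpha_2\in\cU$. This remains true for nearby $n$, and then $\cG$ meets both $(\ell,\alpha_1)$ and $(\alpha_1,\alpha_2)$. So the complement of $A$ is open too, and $A=[0,N-1]$.
\end{proof}

\section{The mass of the positive solution}\label{sec mass}

In this section $f(s)=|s|^{p-2}s$ with $p>2$, and $n=N-1$. Let $u=u_\mu$ be the solution given by Theorem \ref{thm ode}, and put
\[
c(\mu)=\frac12\|u_\mu\|_2^2,\qquad \beta=\frac2{p-2}-\frac N2 .
\]
By Lemmas \ref{lem nondeg} and \ref{lem ift}, $c$ is a smooth function of $(\mu,p)$. Moreover, $\eta=\partial_\mu u_\mu$ solves $L\eta=-u$ and decays exponentially together with $\eta'$.

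\begin{theorem}\label{thm mass}
For every $\mu>0$ we have $\mu c'(\mu)/c(\mu)>\beta$. Moreover,
\[
\liminf_{\mu\to\infty}\frac{\mu c'(\mu)}{c(\mu)}\ge\frac{N+2}{p-2},
\]
uniformly for $p$ in compact subsets of $(2,\infty)$.
\end{theorem}

Set $\zeta=\frac1p\big((p-2)\mu\eta-u-r\rho\big)$. By \eqref{Lid}, $L\zeta=g(u)$.

\begin{lemma}\label{lem zeta}
On $(0,\infty)$ we have $(\zeta/\rho)'>-\dfrac1{\gamma(\gamma+1)}$.
\end{lemma}

\begin{proof}
Put $y=r^n(\gamma-1)-W[\zeta]$, $\xi=\zeta/\rho+\omega$ and $b=nr^{n-2}z\rho$. By \eqref{W} and \eqref{H},
\[
\Big(\frac\zeta\rho\Big)'=\frac y{r^n\gamma z^2}-\frac1{\gamma(\gamma+1)},\qquad y'=-b\xi,\qquad \xi'=\frac y{r^n\gamma z^2}+\Theta .
\]
So we must show that $y>0$. The function $W=W[\phi]$ is positive by Lemma \ref{lem nondeg}. For $B=y\phi/\rho+\xi W$ we compute
\[
B'=\Theta W>0,\qquad \Big(\frac yW\Big)'=-\frac{bB}{W^2}.
\]
Since $B=O(r^{n-1})$ at zero, $B>0$ and $y/W$ is strictly decreasing. For large $r$ the quantity $r^n\gamma^3|\phi'|$ increases, so $W\ge r^n\gamma^3|\phi'|\rho\ge\rho/C$. On the other hand $y/\rho\to0$, because $|\rho'|\le C\rho$ and $\rho,\zeta,\zeta'$ decay exponentially. Hence $y/W\to0$, and $y>0$.
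\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mass}]
Write $D=D(u)$ and $\Psi=\Psi(u)$. Define $\sigma\in\R$ by requiring that $\chi:=\zeta+\sigma r\rho$ satisfy $\irn u\chi=0$. Since $\irn ur\rho=Nc$, the definition of $\zeta$ gives
\begin{equation}\label{sigma}
\frac{\mu c'}c=\frac{N+2-Np\,\sigma}{p-2}=\beta+\frac{Np}{p-2}\Big(\frac12-\sigma\Big).
\end{equation}
By \eqref{Lid} and \eqref{NP},
\begin{align*}
\irn(pu^{p-1}-2\mu u)\,\zeta&=-\irn(u+r\rho)\,g(u)=-D-N\irn P(u)=-N\Psi,\\
\irn(pu^{p-1}-2\mu u)\,r\rho&=N\big(\|u\|_p^p-\mu\|u\|_2^2\big)=ND .
\end{align*}
Hence $p\irn u^{p-1}\chi=N(\sigma D-\Psi)$.

Choose $\tau\in(0,u(0)^{p-2})$ so that
\[
\Phi(r):=\int_{B_r}(u^{p-1}-\tau u)\rho\,dx
\]
tends to zero at infinity. Since $u$ is decreasing, $\Phi>0$ on $(0,\infty)$. Integration by parts and Lemma \ref{lem zeta} give
\[
\irn u^{p-1}\chi=\irn(u^{p-1}-\tau u)\chi=-\int_0^\infty\Big(\frac\chi\rho\Big)'\Phi\,dr<\int_0^\infty\Big(\frac1{\gamma(\gamma+1)}-\sigma\Big)\Phi\,dr .
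\]
Therefore
\begin{equation}\label{sigma bound}
\sigma\Big(ND+p\int_0^\infty\Phi\,dr\Big)<N\Psi+p\int_0^\infty\frac\Phi{\gamma(\gamma+1)}\,dr .
\end{equation}
Since $\gamma\ge1$ and $\int_0^\infty\Phi\,dr=N(\tau c-\frac1p\|u\|_p^p)\le Nu(0)^{p-2}c$, this yields
\begin{equation}\label{gap}
\frac12-\sigma>\frac{D-2\Psi}{2\big(D+p\,u(0)^{p-2}c\big)}>0 .
\end{equation}
By \eqref{sigma}, the first assertion follows.

For the second one, write $u(r)=tv(r/t)$ with $t=\mu^{1/(p-2)}$, and put $\lambda=t^p\ge1$. Then $-\cQ v=\lambda(v^{p-1}-v)$. With all quantities now computed for $v$, inequality \eqref{sigma bound} implies
\begin{equation}\label{scaled}
\sigma\le\frac1{ND}\Big(N\Psi+p\lambda\int_0^\infty\frac\Phi\gamma\,dr\Big).
\end{equation}
The constants below are independent of $\lambda$ and locally uniform in $p$. By \eqref{large}, $v(0)\le C$. Fix $s_1$ with $1<s_1<(p/2)^{1/(p-2)}$. Since $E\ge0$, we have $v(0)>s_1$, and $\gamma-1\ge\lambda v^2/C$ where $v\le s_1$. Where $v\ge s_1$, \eqref{ivp} gives $z\ge\lambda r/C$. It follows that $\rho\ge v/C$ for $r\ge1$. Hence $v\le Ce^{-r/C}$ and $\Psi\le\irn\rho\le C$. Moreover,
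\[
\Phi(r)\le\tau\int_{|x|>r}v\rho\,dx\le Ce^{-r/C}v(r),\qquad \frac v{\sqrt\gamma}\le C\lambda^{-1/2}(1+r^{-1/2}).
\]
Thus $\int_0^\infty\Phi/\gamma\,dr\le C\lambda^{-1/2}$. Finally, $s_1/2\le v\le s_1$ on an interval of length at least $s_1/2$, so $D\ge\irn(\gamma-1)\ge\lambda/C$. Now \eqref{scaled} gives $\sigma\le C\lambda^{-1/2}$, and we conclude by \eqref{sigma}.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}

From now on $n=N-1$.

\subsection{The second solution}

\begin{proof}[Proof of Theorem \ref{thm two}]
\emph{Step 1: the first solution.} Some action ground state has mass less than $2m^2$. Replacing $f(s)$ by $-f(-s)$ if necessary, we may assume that it is positive. By (P2) it is also an action ground state for the odd extension of $f|_{[0,\infty)}$. We may therefore assume that $f$ is odd and look for positive solutions.

Choose $\nu$ with $c_-(\nu)<m^2$. By (P3), $b_m$ attains its minimum over $[\nu,\infty)$ at some $\mu_1>\nu$, with $b_m(\mu_1)<b_m(\nu)$. There is a positive radial $u_1\in\cC(\mu_1)\cap\cS_m$, and $\cE(u_1)=b_m(\mu_1)$. By (P5), $b_m>0$ near zero. Taking $\mu_0=\nu$ if $b_m(\nu)>0$, and $\mu_0$ small otherwise, we have
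\[
0<\mu_0<\mu_1,\qquad b_m(\mu_0)>\max\{0,\cE(u_1)\}.
\]

\emph{Step 2: truncation.} Let $T=S(m)+1$. Let $\tilde f$ be odd, equal to $f$ on $[0,T]$ and constant on $[T,\infty)$. Define $\tilde F,\tilde G,\tilde K$ accordingly. Then $|\tilde f(s)|\le\Lambda|s|$ with $\Lambda=f(T)/T$. The integrals of $\tilde F(u)$ and $\tilde f(u)u$ are weakly sequentially continuous on the radial space $H^1_r(\RN)$.

For $k\ge2$ let $\psi_k$ be the even $\cC^2$ function which equals $\psi$ on $[0,1-\frac1k]$ and has constant second derivative on $[1-\frac1k,\infty)$. Then $1\le\psi_k''\le C_k$ and $t\psi_k'\ge2\psi_k$. As $k\to\infty$, $\psi_k$ increases to $\psi$ on $[0,1]$ and to $+\infty$ on $(1,\infty)$. On $\Sigma=\{u\in H^1_r(\RN):\|u\|_2^2=2m^2\}$ consider
\begin{gather*}
\Psi_k(u)=\irn\psi_k(|\nabla u|),\qquad \cE_k(u)=\Psi_k(u)-\irn\tilde F(u),\\
J_k(u)=\Psi_k(u)+\frac{N+2}N\mu_0m^2-\irn\tilde G(u).
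\end{gather*}
Note that $\cE_k(u)\ge\frac12\|\nabla u\|_2^2-\Lambda m^2$. We claim that
\begin{equation}\label{barrier}
\liminf_{k\to\infty}\ \inf\{\cE_k(u):u\in\Sigma,\ J_k(u)=0\}\ge b_m(\mu_0).
\end{equation}
Indeed, let $J_k(v_k)=0$ with $\cE_k(v_k)$ bounded above. Along a subsequence $v_k\rightharpoonup v$ and $\Psi_k(v_k)\to\Psi_\infty$. By weak lower semicontinuity, $\Psi_l(v)\le\Psi_\infty$ for every $l$. Hence $v\in\cD$ and $\Psi(v)\le\Psi_\infty$, and $\|v\|_\infty<T$ by (P1). Also
\[
\irn G(v)=\Psi_\infty+\frac{N+2}N\mu_0m^2 .
\]
So $v\ne0$ and (P4) applies at $\mu_0$. Since $J_k(v_k)=0$,
\[
\cE_k(v_k)+\mu_0m^2=\frac2{N+2}\Big(\Psi_k(v_k)+\irn\tilde K(v_k)\Big).
\]
By (P4) the limit of the right-hand side is at least $a(\mu_0)$, which proves \eqref{barrier}.

\emph{Step 3: a Palais--Smale sequence.} Let $\theta\star u=e^{N\theta/2}u(e^\theta\cdot)$. Fix $u_0=\theta\star u_1$ with $\theta$ so negative that $\cE(u_0)<b_m(\mu_0)$ and $\irn G(u_0)<\frac{N+2}N\mu_0m^2$. For large $k$ the truncations do not affect $u_0$ and $u_1$, and by \eqref{NP}
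\[
J_k(u_0)>0>\frac{N+2}N(\mu_0-\mu_1)m^2=J_k(u_1).
\]
By \eqref{barrier}, the mountain pass level $d_k$ of $\cE_k$ on $\Sigma$ between $u_0$ and $u_1$ satisfies $d_k>\max\{0,\cE(u_0),\cE(u_1)\}$ for large $k$. Fix such a $k$. It will be subject to one more condition in Step 4.

Following \cite{J}, consider the $\cC^1$ functional $(\theta,u)\mapsto\cE_k(\theta\star u)$ on $\R\times\Sigma$. Its mountain pass level between $(0,u_0)$ and $(0,u_1)$ is also $d_k$. Since $\cE_k(|u|)=\cE_k(u)$, almost optimal paths can be chosen with $\theta=0$ and $u\ge0$. By \cite[Theorem 3.2]{Gh} there is a Palais--Smale sequence at the level $d_k$ whose distance from these paths tends to zero. This gives a bounded sequence $w_i\in\Sigma$ and $\nu_i\to\mu\in\R$ such that $w_i\rightharpoonup u\ge0$, $\cE_k(w_i)\to d_k$, $\cE_k'(w_i)+\nu_iw_i\to0$, and
\[
\irn\Big(\frac{N+2}2|\nabla w_i|\psi_k'(|\nabla w_i|)-N\psi_k(|\nabla w_i|)\Big)-N\irn\tilde K(w_i)\to0 .
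\]
The first integral is at least $2\Psi_k(w_i)$. Hence $u=0$ would imply $d_k=0$, and so $u\neq0$.

Test with $w_i-u$ times a radial cut-off function. The uniform convexity of $\psi_k$ gives $\nabla w_i\to\nabla u$ in $L^2_{\rm loc}$. Thus $u$ solves the truncated equation. For $z:=-\psi_k'(u')$ this means
\begin{equation}\label{flux}
r^nz(r)=\int_0^r\big(\tilde f(u)-\mu u\big)t^n\,dt,\qquad\text{where }|u'|\le|z|\le C_k|u'| .
\end{equation}

\emph{Step 4: removal of the truncation.} If $\mu\le0$, then $r^nz$ is nondecreasing and eventually positive. So $u$ is nonincreasing and $u\ge r^{2-N}/C$ for large $r$. If $\mu<0$, we also have $C_k|u'|\ge|\mu|ru/N$, which forces Gaussian decay, a contradiction. Hence $\mu\ge0$, and $\mu=0$ is possible only for $N\ge5$, because $u\in L^2(\RN)$. Testing the equation with $u$ gives $\mu\le\Lambda$.

The next bounds do not depend on $k$. By \eqref{flux} and the Cauchy--Schwarz inequality, $|z|\le C$ for $r\ge1$. Also $z\le f(T)r$ everywhere. Hence $u(r)\le u(t)+2f(T)$ for $r\le1\le t\le2$, and $t$ can be chosen with $u(t)\le C$. So $u\le C$ on $(0,1]$, and \eqref{flux} gives $|z|\le C_1$ on $(0,\infty)$, with $C_1$ depending only on $N$, $f$ and $m$.

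We require that $\psi'(1-\frac1k)>C_1$. Then $|\nabla u|<1-\frac1k$, and $u<T$ by (P1). Thus $u$ is a positive solution of $-\cQ u+\mu u=f(u)$. If $\mu=0$, then $N\ge5$, and \eqref{poh} contradicts \eqref{extra}. So $\mu>0$, and testing with $w_i-u$ gives $w_i\to u$ in $H^1(\RN)$. Hence $(\mu_2,u_2):=(\mu,u)$ solves \eqref{eq}, and $\cE(u_2)=d_k>\max\{0,\cE(u_1)\}$.
\end{proof}

\subsection{Uniqueness and pure powers}

\begin{proof}[Proof of Theorem \ref{thm unique}]
A solution is Lipschitz and square integrable, so it tends to zero at infinity. The equation is uniformly elliptic along it, and $g'(0)<0$. Under these conditions a positive solution is radial about a point by the method of moving planes \cite{LN,SZ}. Its maximum then belongs to $\cG$, so uniqueness follows from Theorem \ref{thm ode}. Conversely, the element of $\cG$ gives a solution.

On spherical harmonics of degree $j$ the linearization acts as $L+j(j+N-2)\gamma/r^2$. For $j=0$ the regular solution $\phi$ is not in $L^2$, by Lemma \ref{lem nondeg}. For $j=1$ the positive function $\rho$ is in the kernel, by \eqref{Lid}. Hence this operator is nonnegative and $\rho$ spans its kernel, and the operators with $j\ge2$ have trivial kernel.

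If $f$ is odd, then by (P2) the set $\cC(\mu)$ consists of the translates of $\pm u_\mu$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem nodal}
Let $f(s)=|s|^{p-2}s$, $2+\frac4N\le p<2^*$, and assume \eqref{range}. If \eqref{eq} has a sign-changing solution, then $m^2>r_e$.
\end{lemma}

\begin{proof}
Suppose that $m^2\le r_e$. Let $w$ be the positive or the negative part of the solution $u$. Put
\[
t=\frac{\|w\|_2^2}{\|u\|_2^2},\qquad y=\frac{p\Psi(w)}{\|w\|_p^p},\qquad \nu=\frac p{N+2}.
\]
The function $\theta w(\cdot/\theta)$ with $\theta^p=y$ has zero energy. By (P5), $y^{1/\nu}\|w\|_2^2\ge2r_e\ge\|u\|_2^2$, that is, $y\ge t^{-\nu}$. Testing the equation with $w$ gives $2\Psi(w)+\mu\|w\|_2^2<\|w\|_p^p$. Hence $s:=\frac2pt^{-\nu}<1$ and
\[
\frac{\|w\|_p^p}{\mu\|u\|_2^2}>h(t):=\frac t{1-\frac2pt^{-\nu}} .
\]
On the interval where $t\le1$ and $s<1$ we have
\[
h''(t)=\frac{\nu s}t\,\frac{\nu(1+s)-(1-s)}{(1-s)^3}>0,
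\]
because $s\ge2/p$ and $N(p-2)<2p\le p^2+4$. The two values of $t$ add up to $1$. Adding the two inequalities and using convexity, we get
\[
\frac{\mu\|u\|_2^2}{\|u\|_p^p}<\frac1{2h(1/2)}=1-\frac2p\,2^\nu .
\]
By \eqref{poh}, the left-hand side exceeds $1-\frac2p\cdot\frac{N(p-2)}4$. Thus $N(p-2)/4>2^\nu$, contrary to \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm power}]
By Theorem \ref{thm unique}, $\#(m)$ is the number of roots of $c(\mu)=m^2$, and $c_*=\inf c$. By (P3), $c(\mu)\to\infty$ as $\mu\to\infty$. Write
\[
u_\mu(x)=\mu^{1/(p-2)}v_\eps(\sqrt\mu\,x),\qquad \eps=\mu^{p/(p-2)} .
\]
Then $v_\eps$ solves \eqref{eps eq} with right-hand side $v^{p-1}$, and $c(\mu)=\frac12\mu^\beta\|v_\eps\|_2^2$. For $\eps=0$ this equation has the radially nondegenerate solution $Q$ \cite{K}. By Lemma \ref{lem ift} and uniqueness, $v_\eps$ is smooth in $(\eps,p)$ up to $\eps=0$, with $v_0=Q$. Hence
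\[
\mu^{-\beta}c(\mu)\to\tfrac12\|Q\|_2^2,\qquad \mu c'(\mu)/c(\mu)\to\beta\qquad\text{as }\mu\to0^+ .
\]

(i), (ii) Here $\beta\ge0$, so $c'>0$ by Theorem \ref{thm mass}. The range of $c$ is $(0,\infty)$ if $\beta>0$, and $(\frac12\|Q\|_2^2,\infty)$ if $\beta=0$. In the latter case $r_e=\frac12\|Q\|_2^2$ by \cite[Corollary 1.4]{MZ}, and Lemma \ref{lem nodal} excludes sign-changing solutions for $m^2\le r_e$.

(iii) Here $\beta<0$, so $c\to\infty$ at both ends of $(0,\infty)$. Moreover, $c'<0$ near zero, and $c'>0$ near infinity by Theorem \ref{thm mass}. This proves everything except the last assertion.

Let $p_c=2+\frac4N$ and
\[
H(\eps,p):=\frac{\mu c'}c-\beta=\frac p{p-2}\,\eps\,\partial_\eps\log\|v_\eps\|_2^2 .
\]
This function is smooth up to $\eps=0$, and $H(0,p)=0$. As $\eps\to0$, the denominator in \eqref{gap} is $O(\mu^{\beta+1})$, while the numerator is at least $\frac14\eps\mu^{\beta+1}\|\nabla v_\eps\|_4^4$. By \eqref{sigma}, $\partial_\eps H(0,p_c)>0$. So there is $\eps_0>0$ such that $\partial_\eps H>0$ for $\eps\le\eps_0$ and $p$ near $p_c$. By Theorem \ref{thm mass} and continuity, $H\ge1/C$ for $\eps\ge\eps_0$ and $p$ near $p_c$. Since $\beta\to0^-$ as $p\to p_c^+$, the equation $H=-\beta$ has exactly one root for $p>p_c$ close to $p_c$. Thus $c$ is first strictly decreasing and then strictly increasing.

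(iv) This follows from (iii), Lemma \ref{lem nodal} and $c_*\le r_e$.
\end{proof}

\subsection{The two examples}
Positive radial solutions with $\mu\ge0$ are decreasing and satisfy $r^nz\le\int_0^rf(u)t^ndt$ and $\rho\le z$. Integrating, we see that for $0<\theta<N-2$
\begin{equation}\label{boot}
f(u(r))\le C(1+r)^{-\theta-2}\quad\Longrightarrow\quad u(r)\le C'(1+r)^{-\theta},
\end{equation}
where $C'$ depends only on $C$, $\theta$ and $N$.

\begin{lemma}\label{lem compact}
Let $f_k\to f_0$ in $\cC^1_{\rm loc}$, where all these functions satisfy {\rm(F1)--(F3)}. Suppose that $f_k(s)\le Cs^{p-1}$ on $[0,S(m)]$ for some $p>2+\frac4N$. Let $(\mu_k,u_k)$ be positive radial solutions for $f_k$ with $\mu_k>0$ and $\|u_k\|_2^2\le2m^2$. Then, along a subsequence, $\mu_k\to\mu\ge0$ and $u_k\to u$ in $\cC^1_{\rm loc}$, where $u$ is a positive radial solution of $-\cQ u+\mu u=f_0(u)$. If $N\ge5$, then also $u_k\to u$ in $L^2(\RN)$.
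\end{lemma}

\begin{proof}
By (P1), $u_k(0)\le S(m)$. Hence $\mu_k\le f_k(u_k(0))/u_k(0)$ is bounded. By \eqref{NP} and the Gagliardo--Nirenberg inequality,
\[
\|\nabla u_k\|_2^2\le C\|u_k\|_p^p\le Cu_k(0)^{p-2-4/N}\|\nabla u_k\|_2^2 .
\]
So $u_k(0)\ge1/C$, and $(u_k)$ is bounded in $H^1(\RN)$. The convergence follows from the continuous dependence in \eqref{ivp}, and $E\le E(0)$ gives $\|\nabla u\|_\infty<1$. Since $u_k$ is decreasing, $u_k\le C(1+r)^{-N/2}$. Now $(p-1)\frac N2-2>\frac N2$, so for $N\ge5$ implication \eqref{boot} gives $u_k\le C(1+r)^{-\theta}$ with some $\theta>N/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm examples}]
(i) Let $u_\mu$ and $c$ refer to the pure power $|s|^{p-2}s$, and put $c_0=\min c$. The set $\cZ=\{\mu:c(\mu)=c_0\}$ is compact. For a function $h$ on $[0,\infty)$ let
\[
\Gamma(\mu)=\irn\int_0^{u_\mu(x)}h(s)\,ds\,dx,\qquad\text{so that}\qquad \Gamma'(\mu)=\irn h(u_\mu)\,\eta .
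\]
By \eqref{NP}, $\|u_\mu\|_p^p=Na(\mu)+2\mu c(\mu)$, and on $\cZ$ this function has the derivative $(N+2)c_0$. Take $h(s)=\kappa s-s^{p-1}$ with $\kappa$ large. Then, on $\cZ$,
\[
\Gamma=\kappa c_0-\frac1p\|u_\mu\|_p^p>0,\qquad \Gamma'=-\frac{N+2}p\,c_0<0 .
\]
After cutting $h$ off near zero and near infinity, we have $h\in\cC_c^\infty(0,\infty)$ and still $\Gamma>0>\Gamma'$ on $\cZ$.

For small $\delta>0$ put $f_\delta(s)=s^{p-1}+\delta h(s)$, and define
\[
f(s)=s^{p-1}\ \text{ for }s\ge0,\qquad f(s)=-f_\delta(-s)\ \text{ for }s<0 .
\]
This $f$ satisfies (F1)--(F4). Its positive solutions are the functions $u_\mu$, so there are at least two for every $m^2>c_0$. By (P2) and (P5), it remains to show that no action ground state for $f$ has mass at most $2c_0$.

For $\mu$ near $\cZ$ and $\delta$ small, Lemma \ref{lem ift} gives a smooth family $u_{\mu,\delta}$ of positive solutions for $f_\delta$. At $\delta=0$ we have $L\,\partial_\delta u_{\mu,\delta}=h(u_\mu)$. Hence the derivative in $\delta$ of the action is $-\Gamma$, and that of half the mass is $-\Gamma'$. For $\mu$ in a neighbourhood of $\cZ$ and small $\delta>0$ we therefore have
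\begin{equation}\label{two ineq}
I_\mu(-u_{\mu,\delta})<I_\mu(u_\mu),\qquad \tfrac12\|u_{\mu,\delta}\|_2^2>c(\mu)\ge c_0 ,
\end{equation}
where $I_\mu$ is the action for $f$. By the first inequality, $u_\mu$ is not an action ground state when $\mu\in\cZ$. This settles the positive case.

Suppose that for some $\delta_k\to0^+$ there are negative radial solutions $(\mu_k,-u_k)$ of mass at most $2c_0$. Apply Lemma \ref{lem compact}. The limit frequency $\mu$ is positive by \eqref{poh}, since $p<2^*$. So the limit is $u_\mu$, and $\mu\in\cZ$ by Fatou's lemma. By Lemma \ref{lem local}, $u_k=u_{\mu_k,\delta_k}$ for large $k$. This contradicts the second inequality in \eqref{two ineq}.

(ii) We first take $f_0(s)=|s|^{q-2}s$ and show that the positive radial solutions with $0\le\mu\le1$ are bounded in $L^2(\RN)$. Estimate \eqref{large} and the monotonicity of $z/r$ hold for $\mu=0$ as well. The former gives $u(0)\le C$, and then $E\le E(0)$ gives $z\le C$. The latter gives
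\[
r\rho(r)\le C\int_{r/2}^r\rho\,dt\le C .
\]
Since $q>2^*$, identities \eqref{NP} and \eqref{poh} yield $D\le C(D-2\Psi)$. Hence, for every $R>0$,
\[
D\le C\irn\frac{(\gamma-1)^2}\gamma\le C\irn\rho^2\cdot z\rho\le CR^N+CR^{-2}D .
\]
Taking $R$ large, we get $D\le C$. So $u\le C(1+r)^{-(N-2)/2}$ by the Cauchy--Schwarz inequality. For $\theta\ge\frac{N-2}2$, the gain $(q-1)\theta-2-\theta$ is bounded below by a positive constant. Finitely many applications of \eqref{boot} therefore give $u\le C(1+r)^{-\theta}$ with $\theta>N/2$, because $N\ge5$. This proves the claim.

By the claim and Theorem \ref{thm mass}, for large $m$ there is exactly one pair $(\bar\mu,u)$ with $\bar\mu\ge0$ and $u$ a positive radial solution for $f_0$ of mass $2m^2$. Moreover, $\bar\mu>0$ and $c'(\bar\mu)>0$. Fix such an $m$, so large that some $w\in\cD\setminus\{0\}$ with $\|w\|_2^2<2m^2$ has negative energy for $f_0$. The energy of $w$ is also negative for $f_\delta(s)=\delta|s|^{p-2}s+f_0(s)$. By (P5), $m^2>c_*$ for this nonlinearity, and so \eqref{eq} has a positive solution.

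By Lemma \ref{lem compact}, as $\delta\to0^+$ all positive radial solutions of \eqref{eq} for $f_\delta$ converge to $(\bar\mu,u_{\bar\mu})$. By Lemma \ref{lem local}, for small $\delta$ they belong to the smooth family $u_{\mu,\delta}$ of Lemma \ref{lem ift}. Near $(\bar\mu,0)$ the mass of $u_{\mu,\delta}$ is strictly increasing in $\mu$. Since positive solutions are radial about a point, there is exactly one.
\end{proof}

\appendix
\section{Dependence on the parameters}\label{app}

Fix $h\in\cC_c^\infty(0,\infty)$ and consider
\begin{equation}\label{eps eq}
-{\rm div}\Big(\frac{\nabla v}{\sqrt{1-\eps|\nabla v|^2}}\Big)+v=\bar f(v):=a_1v^{p_1-1}+a_2v^{p_2-1}+a_3h(v),
\end{equation}
where $\eps\ge0$ and $p_1,p_2>2$. The equations to which we applied the next lemma take this form after the substitution $u(x)=v(\sqrt\mu\,x)$, or after the one in the proof of Theorem \ref{thm power}. Let $w(r)=(1+r)^{-(N-1)/2}e^{-r}$. Let $Y$ be the Banach space of radial $\cC^2$ functions for which $(|v|+|v'|+|v''|)/w$ is bounded.

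\begin{lemma}\label{lem ift}
Let $v_0$ be a positive radial solution of \eqref{eps eq} which vanishes at infinity. Suppose that the linearization at $v_0$ has no nonzero radial solution in $Y$. Then $v_0$ belongs to a locally unique family of positive solutions in $Y$ which depends smoothly on $(\eps,a_1,a_2,a_3,p_1,p_2)$.
\end{lemma}

\begin{proof}
For radial functions, with $\vartheta=(1-\eps v'^2)^{3/2}$, equation \eqref{eps eq} is equivalent to
\[
-\Delta v+v=\mathcal R(v):=-\eps(N-1)\frac{v'^3}r+(1-\vartheta)v+\vartheta\bar f(v).
\]
Fix $0<\kappa<\min\{1,p_1-2,p_2-2\}$. Let $Z$ be the space of continuous radial functions which are $O(e^{-(1+\kappa)r})$, with the weighted supremum norm. Then $(-\Delta+1)^{-1}$ is bounded from $Z$ to $Y$.

By the usual asymptotics for linear ODEs with integrable perturbations, $v_0\in Y$ and $v_0\ge w/C$. Hence, for $v$ near $v_0$ in $Y$, the quotient $v/w$ is bounded and bounded away from zero. Writing $v^{p_i-1}=w^{p_i-1}(v/w)^{p_i-1}$, we see that $\mathcal R$ is a smooth map of $v$ and the parameters into $Z$. Its derivative $\mathcal R'(v_0):Y\to Z$ is compact by the Arzel\`a--Ascoli theorem, because it is of first order and its values decay faster than the weight of $Z$.

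Thus ${\rm Id}-(-\Delta+1)^{-1}\mathcal R'(v_0)$ is Fredholm of index zero on $Y$. It is injective by assumption. The implicit function theorem now applies to the equation $v=(-\Delta+1)^{-1}\mathcal R(v)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMP} L. Baldelli, J. Mederski, A. Pomponio, \emph{Normalized solutions to quasilinear problems involving Born--Infeld-type operators}.
\bibitem{BaS} R. Bartnik, L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982), 131--152.
\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski, \emph{Ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2512.19566.
\bibitem{BI} M. Born, L. Infeld, \emph{Foundations of the new field theory}, Proc. Roy. Soc. London A 144 (1934), 425--451.
\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, \emph{Compactness via monotonicity in nonsmooth critical point theory, with application to Born--Infeld type equations}, arXiv:2406.14853.
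\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, \emph{A Lagrangian approach for prescribed mass solutions of cubic-quintic Schr\"odinger equations and $L^2$-supercritical problems}, arXiv:2602.19751.
\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. 385 (2023), 1545--1576.
\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016), 1671--1726.
\bibitem{Gh} N. Ghoussoub, \emph{Duality and Perturbation Methods in Critical Point Theory}, Cambridge University Press, 1993.
\bibitem{J} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.
\bibitem{JL} L. Jeanjean, S.-S. Lu, \emph{Normalized solutions with positive energies for a coercive problem and application to the cubic-quintic nonlinear Schr\"odinger equation}, arXiv:2111.13020.
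\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LRN} M. Lewin, S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), no. 197.
\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.
\bibitem{L1} H. Luo, \emph{Uniqueness and nondegeneracy of ground states for the pure-power Born--Infeld equation}, arXiv:2611.13735.
\bibitem{L2} H. Luo, \emph{Uniqueness of positive normalized solutions for the double-power nonlinear Schr\"odinger equation in $\R^3$}, arXiv:2611.38524.
\bibitem{LZ} Z. Lv, Y. Zhang, \emph{The Yukawa--Hartree problem at fixed mass: sharp binding threshold, uniqueness of ground states and multiplicity of bound states}, arXiv:2612.10957.
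\bibitem{McL} K. McLeod, \emph{Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$, II}, Trans. Amer. Math. Soc. 339 (1993), 495--505.
\bibitem{MZ} J. Mederski, X. Zeng, \emph{Normalized ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2611.18361.
\bibitem{MZ2} J. Mederski, X. Zeng, \emph{Normalized ground states for the nonlinear Born--Infeld problem with Sobolev-critical and supercritical growth}, arXiv:2611.33502.
\bibitem{PS} P. Pucci, J. Serrin, \emph{Uniqueness of ground states for quasilinear elliptic operators}, Indiana Univ. Math. J. 47 (1998), 501--528.
\bibitem{SZ} J. Serrin, H. Zou, \emph{Symmetry of ground states of quasilinear elliptic equations}, Arch. Rational Mech. Anal. 148 (1999), 265--290.
\end{thebibliography}

\end{document}
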